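\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ex*}{Example}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ii}{\mathfrak i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}

\title[$L^p$ spectra on exponential Lie groups]{$L^p$ spectra of Laplacians and symmetry of exponential Lie groups}
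\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential solvable Lie groups on which every invariant Laplacian has the same spectrum on $L^p$ as on $L^2$. For any fixed $p\neq2$, these are exactly the groups with symmetric group algebra. On each of the remaining groups we construct a Laplacian with non-real $L^p$ spectrum, for which all multipliers in the closed algebra generated by the heat semigroup are holomorphic near a fixed point of the half-line. No closedness of coadjoint orbits is assumed. In particular, the result covers all irreducible Iwasawa groups of higher rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G\neq\{e\}$ be an exponential solvable Lie group with Lie algebra $\g$, and let
$$
L=-\sum_j X_j^2
$$
be a sub-Laplacian on $G$. Thus the $X_j$ are right-invariant vector fields generating $\g$. If they form a basis of $\g$, we call $L$ a Laplacian. The operator $L$ is self-adjoint with respect to left Haar measure, and its $L^2$ spectrum is $[0,\infty)$. We are interested in whether its $L^p$ spectrum $\sigma_p(L)$ is the same.

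The question goes back to Hulanicki \cite{Hu}, who studied the subalgebra of $L^1(G)$ generated by the heat kernels and obtained a positive answer for groups of polynomial growth. The answer is also positive whenever $L^1(G)$ is symmetric, that is, its self-adjoint elements have real spectrum. By a theorem of Poguntke \cite{Po}, symmetry fails precisely when some coadjoint orbit satisfies an algebraic condition introduced by Boidol \cite{Bo}.

For non-symmetric groups the picture has been incomplete. Christ and M\"uller \cite{CM} found the first solvable group with a sub-Laplacian of holomorphic $L^p$-type, and the spectrum of such an operator contains a disc. Ludwig and M\"uller \cite{LM}, and then Hebisch, Ludwig and M\"uller \cite{HLM}, extended this to groups having an orbit which satisfies Boidol's condition and has closed restriction to the nilradical. Compact extensions were treated in \cite{LMS}. On the other hand, the distinguished Laplacians on Iwasawa groups have a smooth functional calculus \cite{He,CGHM}, although in higher rank these groups are in general not symmetric. For more recent multiplier theorems on solvable groups, see \cite{MOV,MP}. It was conjectured in \cite{LM} (see also \cite{HLM}) that sub-Laplacians of holomorphic type exist exactly when a \emph{closed} orbit satisfies Boidol's condition. As far as we know, it has remained open which exponential groups carry a sub-Laplacian with $\sigma_p(L)\neq\sigma_2(L)$.

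In this article we solve the latter problem. For each $p\neq2$, every non-symmetric exponential group carries a Laplacian with non-real $L^p$ spectrum, see Theorem \ref{thm:main}. So symmetry of $L^1(G)$ is detected by the Laplacians of $G$ and by any single exponent. The Laplacian can be chosen so that all multipliers in Hulanicki's algebra extend holomorphically to a fixed disc centered on $(0,\infty)$, see Theorem \ref{thm:hol}. Closedness of orbits plays no role in either statement. On Iwasawa groups of higher rank it follows that $p$-independence of the spectrum depends on the Laplacian and not only on the group, see Corollary \ref{cor:AN}. We do not prove holomorphy of multipliers outside Hulanicki's algebra, so we do not claim holomorphic $L^p$-type in the full sense of \cite{LM,HLM}.

From \cite{CM,LM,HLM} we take the idea of multiplying a unitary representation $\pi$ by a non-unitary character, which makes it isometric on a mixed norm space, and then using transference. Those papers go on to perturb an isolated eigenvalue of $d\pi(L)$. For non-closed orbits there may be no isolated eigenvalues at all, whatever $L$ is, see Section \ref{sec:AN}. We work instead with a long-lived state in a potential well, and treat the well and the rest of the space separately. In both regions the main tool is a pointwise Hardy type inequality. The global part is controlled by a contraction of $G$, in the spirit of \cite{IW}, to a central extension of a symmetric group. The passage from an approximate eigenfunction to true spectrum is modeled on the passage from quasimodes to resonances due to Stefanov and Vodev \cite{SV} and Tang and Zworski \cite{TZ}.

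\subsection*{Structure of the paper}
Section \ref{sec:tech} contains the material on orbits and induced representations, and two lemmas from function theory. The characterization is proved in Section \ref{sec:spec}. Section \ref{sec:alg} deals with the algebra generated by the heat semigroup, and Section \ref{sec:AN} with Iwasawa groups.

\subsection*{Notation}
The coadjoint action is written $g\ell$, and $\g(\ell)=\{X:\ell([X,\g])=0\}$. A character of $\g$ is an element of $\g^*$ vanishing on $[\g,\g]$. The same symbol denotes the corresponding homomorphism $G\to\R$. The spectral radius of an operator $S$ on $L^p(G)$ is $\rad_pS$. Unlabeled norms of functions are $L^2$ norms, and measures carry the total variation norm. Constants implicit in $\lesssim$ and $O(\cdot)$ never depend on the small parameter $\e$.

\subsection*{Basic terminology}
For the facts below see \cite{HLM,Ro}. The operators $e^{-tL}$ act by left convolution with symmetric probability measures $h_t$ having smooth densities. They form a strongly continuous contraction semigroup on $L^p(G)$, $1\le p<\infty$, and $\sigma_p(L)$ is the spectrum of minus its generator. We put
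$$
k=\int_0^\infty e^{-t}h_t\,dt,\qquad Kf=k*f=(1+L)^{-1}f.
$$
The set $\sigma_p(K)\setminus\{0\}$ is the image of $\sigma_p(L)$ under $\lambda\mapsto(1+\lambda)^{-1}$. Hence $\sigma_p(K)$ lies in the disc $|w-1/2|\le1/2$, and $\sigma_2(K)=[0,1]$. In a unitary representation $\pi$, the operator $d\pi(L)$ is essentially self-adjoint on smooth vectors, and $\pi(k)=(1+d\pi(L))^{-1}$.

If $F$ is entire, then $F(K)$ is its own transpose. So, by the Riesz--Thorin theorem,
\begin{equation}\label{conv}
\log\rad_pF(K)\ \text{ is convex in $1/p$ and symmetric about $1/p=1/2$.}
\end{equation}
In particular, $\sigma_q(K)$ lies in the polynomial hull of $\sigma_p(K)$ if $|1/q-1/2|\le|1/p-1/2|$. Compact subsets of $\R$ are polynomially convex, so for such $q$
\begin{equation}\label{real}
\sigma_p(L)\subset\R\quad\Longrightarrow\quad\sigma_q(L)=[0,\infty).
\end{equation}

Finally, $L$ is of holomorphic $L^p$-type if there is a complex neighborhood of a point of $[0,\infty)$ to which every $F\in C_0([0,\infty))$ with $F(L)$ bounded on $L^p(G)$ extends holomorphically.

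\section{Technical preparation}\label{sec:tech}

\subsection{Coadjoint orbits}
We use the following standard properties of exponential groups, see \cite{Ber,LL}.
\begin{itemize}
\item[(F1)] Each irreducible subquotient of the $\g$-module $\g$ can be identified with $\R$ or $\C$ so that $X$ acts as multiplication by $(1+i\beta)\alpha(X)$. Here $\alpha$ is a character, $\beta\in\R$, and $\beta\neq0$ exactly in the two-dimensional case.
\item[(F2)] Connected subgroups are closed. The quotient of one by another is diffeomorphic to a Euclidean space and has a smooth section.
\item[(F3)] If $\ii$ is an ideal, the $G$-orbits in $\ii^*$ are locally closed, hence embedded, and their stabilizers are connected.
\item[(F4)] Every $\ell\in\g^*$ has a Pukanszky polarization. This is a subalgebra $\p$, maximal isotropic for $\ell([\cdot,\cdot])$, such that $P=\exp\p$ satisfies $P\ell=\ell+\p^\perp$.
\end{itemize}
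Fix a composition series of ideals $\{0\}=\ii_0\subset\ii_1\subset\dots\subset\g$.

Put $\mathfrak m(\ell)=\g(\ell)+[\g,\g]$, and let $\mathfrak m(\ell)^\infty$ be the intersection of its descending central series. Boidol's condition reads
\begin{equation}\tag{B}
\ell|_{\mathfrak m(\ell)^\infty}\neq0 .
\end{equation}

\begin{thm}[\cite{Po}]\label{thm:Po}
The algebra $L^1(G)$ is symmetric if and only if no $\ell\in\g^*$ satisfies {\rm(B)}.
\end{thm}

\begin{lem}\label{lem:T}
For each $\ell\in\g^*$ there is $T\in\g(\ell)$ such that $\uu=\bigcap_n(\ad T)^n\g$ satisfies
$$
\ell(\uu)=0,\qquad \mathfrak m(\ell)^\infty\subset\uu+[\uu,\uu].
$$
In particular, $L^1(G)$ is symmetric if $[\g,\g]$ is abelian.
\end{lem}

\begin{proof}
Choose $T\in\g(\ell)$ so that $\alpha(T)\neq0$ for each $\alpha$ from (F1) which is not identically zero on $\g(\ell)$. Since $\uu=[T,\uu]$, we have $\ell(\uu)=0$ and $\uu\subset[\g,\g]$. If $\g^0$ is the generalized kernel of $\ad T$, then $\g=\g^0\oplus\uu$ and $[\g^0,\uu]\subset\uu$. Thus $\mathfrak k=\uu+[\uu,\uu]$ is an ideal. Every $\alpha$ occurring in $\g/\mathfrak k$ vanishes at $T$, hence on $\mathfrak m(\ell)$. By Engel's theorem $\mathfrak m(\ell)/\mathfrak k$ is nilpotent, which gives the inclusion. The last assertion follows from Theorem \ref{thm:Po}.
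\end{proof}

The next lemma replaces closedness of the orbit in our arguments.

\begin{lem}\label{lem:ray}
If $\ell\in\g^*$, $t\in\R\setminus\{0\}$ and $t\ell\in\overline{G\ell}$, then $t\ell\in G\ell$.
\end{lem}

\begin{proof}
Let $\ell_j=\ell|_{\ii_j}$. We show by induction that $t\ell_j\in G\ell_j$, the case $j=0$ being trivial. Suppose $t\ell_{j-1}=g\ell_{j-1}$, and put $\ell'=g^{-1}(t\ell_j)$. Then $\ell'$ and $\ell_j$ lie in the affine space $E\subset\ii_j^*$ of extensions of $\ell_{j-1}$, and $g_n\ell_j\to\ell'$ for some $g_n\in G$. Let $S$ be the stabilizer of $\ell_{j-1}$. By (F3) we may write $g_n=g_n's_n$ with $g_n'\to e$ and $s_n\in S$. Hence $\ell'\in\overline{S\ell_j}$. The stabilizers of $\ell'$ and $\ell_j$ are conjugate and contained in $S$, so $\dim S\ell'=\dim S\ell_j$.

The connected group $S$ acts on the line or plane $E$ by affine maps, with linear parts as in (F1). If the linear parts are trivial, all orbits are closed. Otherwise the translations in the image of the Lie algebra of $S$ form a subspace invariant under multiplication by $1+i\beta$. So either $S$ is transitive, or it acts through a one-parameter group with a fixed point. In the latter case the other orbits are half-lines or spirals, and their closures add only the fixed point. In all cases equality of dimensions forces $\ell'\in S\ell_j$.
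\end{proof}

\begin{lem}\label{lem:data}
Assume that $L^1(G)$ is not symmetric. Then there are $\ell\in\g^*$, a Pukanszky polarization $\p$ at $\ell$, a subalgebra $\h\supset\p$, a character $\chi$, and elements $T\in\g(\ell)$, $Z\in\p\cap[\g,\g]$ such that
$$
\chi(X)=\tr\ad_{\g/\h}X\quad(X\in\h),\qquad \chi(T)=\ell(Z)=1,\qquad\ell(T)=0 .
$$
\end{lem}

\begin{proof}
Take $\ell$ satisfying (B), $\p$ from (F4), and $T$, $\uu$ from Lemma \ref{lem:T}. Then $\ell([\uu,\uu])\neq0$, so $\uu\not\subset\g(\ell)$, and $\ad T$ is not nilpotent on $\g/\g(\ell)$. The $\ad T$-invariant form $\ell([\cdot,\cdot])$ puts $\p/\g(\ell)$ and $\g/\p$ in duality. So $\ad T$ is not nilpotent on $\g/\p$ either. By (F1) it has non-zero trace on one of the quotients $(\p+\ii_j)/(\p+\ii_{j-1})$. Therefore it has non-zero trace on $\g/\h$ for some $\h$ of the form $\p+\ii_j$.

The functional $\tr\ad_{\g/\h}$ vanishes on $\h\cap[\g,\g]$, so it extends to a character $\chi$. Rescale $T$ so that $\chi(T)=1$, and replace $\ell$ by $\ell-\ell(T)\chi$. This affects neither $\g(\ell)$ nor the properties of $\p$.

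If $\ell$ vanished on $\p\cap[\g,\g]$, then $\ell+\p^\perp\subset G\ell$ would contain a character. The orbit would be a point and $\p=\g$, which is impossible. Thus $Z$ exists.
\end{proof}

\subsection{Induced representations}\label{ssec:ind}
In this subsection $L^1(G)$ is not symmetric, and the objects from Lemma \ref{lem:data} are fixed. Let $Y_1,\dots,Y_r$ be a basis of $V=\ker\chi\cap\ker\ell$. Then $\mathcal B=\{T,Y_1,\dots,Y_r,Z\}$ is a basis of $\g$. For $m\in\g^*$ put
$$
|m_V|^2=\sum_jm(Y_j)^2,\qquad |m|^2=m(T)^2+|m_V|^2+m(Z)^2,\qquad m^\flat=m-m(Z)\ell .
$$
Thus $|m^\flat|^2=m(T)^2+|m_V|^2$.

Let $\Omega=G\ell$. By (F3) and (F4), the formula $\pr(g\ell)=gP$ defines a smooth equivariant map $\Omega\to G/P$. Its fibers are the affine spaces
$$
A_x=g(\ell+\p^\perp),\qquad x=gP.
$$

Let $H=\exp\h$. Multiplying sections for $G/H$ and $H/P$, we identify $G/P$ with $\R^d=\R^{d'}\times\R^{d''}$ in such a way that the projection onto $G/H$ is $(x',x'')\mapsto x'$. We also get a smooth section $\mathbf s\colon\R^d\to G$ with $\mathbf s(0)=e$. By the choice of $\chi$, there is a smooth positive measure $\nu'$ on $G/H$ with $\nu'(gE)=e^{\chi(g)}\nu'(E)$. We equip $\R^d$ with $\nu=\nu'\times dx''$ and set
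$$
\X_q=L^q\big(\nu';L^2(dx'')\big),\qquad1<q<\infty .
$$

For $0<\e\le1$, the representation induced from the character $\exp Y\mapsto e^{i\ell(Y)/\e^2}$ of $P$ acts on $L^2(\nu)$ by
$$
\pi_\e(g)u(x)=\Big(\frac{dg_*\nu}{d\nu}(x)\Big)^{1/2}
\exp\Big(\frac i{\e^2}\,\ell\big(\log[\mathbf s(x)^{-1}g\,\mathbf s(g^{-1}x)]\big)\Big)\,u(g^{-1}x).
$$
Projecting the identity $|\pi_\e(g)u|^2\nu=g_*(|u|^2\nu)$ onto $G/H$, we get
$\|\pi_\e(g)u(x',\cdot)\|=e^{-\chi(g)/2}\|u(g^{-1}x',\cdot)\|$. Hence
\begin{equation}\label{iso}
\|\pi_\e(g)u\|_{\X_q}=e^{(1/q-1/2)\chi(g)}\|u\|_{\X_q}.
\end{equation}
This is a variant of the construction in \cite[Section 3]{HLM}.

Let $\widetilde X$ be the vector field on $G/P$ generated by $X\in\g$. Smooth vectors of $\pi_\e$ are smooth functions, and they include $C_c^\infty(\R^d)$. The operator $D_X=-i\,d\pi_\e(X)$ acts on them by
\begin{equation}\label{DX}
D_X=i\widetilde X+\tfrac i2\operatorname{div}_\nu\widetilde X+\e^{-2}a_x(X),
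\end{equation}
where $a_x\in\g^*$ is smooth in $x$ and independent of $\e$. If $X\in\p_x:=\Ad(\mathbf s(x))\p$, then $\widetilde X(x)=0$ and $a_x(X)=(\mathbf s(x)\ell)(X)$. Thus $a_x\in A_x$. Since the fields $\widetilde X$ span every tangent space, on each compact set we have
\begin{equation}\label{ell}
|\nabla u|\lesssim\sum_{X\in\mathcal B}|D_Xu|+\e^{-2}|u| .
\end{equation}

Here is the Hardy type inequality mentioned in the introduction.

\begin{lem}\label{lem:Hardy}
Let $u$ be of class $C^1$ near $x$. If $u(x)\neq0$, there is $m\in A_x$ such that
$$
\re\big(D_Xu(x)/u(x)\big)=\e^{-2}m(X),\qquad X\in\g .
$$
Consequently, whether or not $u(x)=0$, for every $m_0\in\g^*$
\begin{equation}\label{Hardy}
\dist(m_0,A_x)\,|u(x)|\le\sum_{X\in\mathcal B}\big|\e^2D_Xu(x)-m_0(X)u(x)\big| .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{DX}, the functional $m$ defined by the first formula agrees with $a_x$ on $\p_x$. So $m\in a_x+\p_x^\perp=A_x$. The right-hand side of \eqref{Hardy} is at least $|m-m_0||u(x)|$.
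\end{proof}

To apply it we need a local and a global property of the fibers.

\begin{lem}\label{lem:geo}
\begin{itemize}
\item[(a)] There are $r_0,r_1>0$ and $C_0\ge1$ such that, for $|x|\le r_0$ and $m\in A_x$,
$$
|\widetilde T(x)|\le C_0|m^\flat|,\qquad\text{and}\qquad |m(T)|\le C_0|m_V|^2\quad\text{if }|m^\flat|\le r_1 .
$$
\item[(b)] For each compact $J\subset\R\setminus\{0\}$ there is a compact $Q\subset\R^d$ such that $\dist(t\ell,A_x)$ is bounded away from $0$ for $t\in J$, $x\notin Q$.
\end{itemize}
\end{lem}

\begin{proof}
(a) First let $m\in\Omega$ be close to $\ell$, and let $x=\pr(m)$. Since $T\in\g(\ell)$, we have $\ad^*(T)m=\ad^*(T)m^\flat$. The differential of $\pr$ maps this vector to $\widetilde T(x)$, so $|\widetilde T(x)|\lesssim|m^\flat|$.

The function $m\mapsto m(T)$ on $\Omega$ vanishes, together with its differential, at each point of $\Omega\cap\R\ell$. If the vector $\ell$ is not tangent to $\Omega$ at $\ell$, then $|m-\ell|\lesssim|m^\flat|$, and Taylor's formula at $\ell$ gives $|m(T)|\lesssim|m^\flat|^2$. If it is tangent, then $\ell=\ad^*(S)\ell$ for some $S\in\g$, and $\Omega$ contains all positive multiples of $\ell$. Taylor's formula at $m(Z)\ell$ then gives the same bound. Absorbing the term $m(T)^2$, we get $|m(T)|\lesssim|m_V|^2$ in both cases.

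Now let $m\in A_x$ be arbitrary, and put $Z_x=\Ad(\mathbf s(x))Z$. Since $Z\in\p$,
$$
1=m(Z_x)=m(Z)\ell(Z_x)+m^\flat(Z_x).
$$
So $m$ is close to $\ell$ if $|x|\le r_0$ and $|m^\flat|\le r_1$, with $r_0,r_1$ small. For $|m^\flat|>r_1$ the bound on $\widetilde T$ is trivial.

(b) Otherwise there are $x_n\to\infty$ and $m_n\in A_{x_n}$ with $m_n\to t\ell$ for some $t\in J$. By Lemma \ref{lem:ray}, $t\ell\in\Omega$. Then $x_n=\pr(m_n)$ converges, a contradiction.
\end{proof}

\subsection{Transference principle}
We need the theorem of Coifman and Weiss \cite{CW} for functions with values in a Hilbert space.

\begin{pro}\label{pro:trans}
Let $\rho$ be a strongly continuous isometric representation of $G$ on $\X_q$, and let $\mu$ be a finite measure on $G$. Then $\|\rho(\mu)\|$ does not exceed the norm of $f\mapsto\mu*f$ on $L^q(G)$.
\end{pro}

\begin{proof}
We may assume that $\mu$ has compact support $C$. By the theorems of Fubini and Marcinkiewicz--Zygmund, convolution with $\mu$ has the same norm on $L^q(G;\X_q)$ as on $L^q(G)$. For $E\subset G$ compact and $f(g)=\mathbf 1_{C^{-1}E}(g)\rho(g^{-1})u$, we have $\mu*f(g)=\rho(g^{-1})\rho(\mu)u$ on $E$. Since $G$ is amenable, $|C^{-1}E|/|E|$ can be made arbitrarily close to $1$.
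\end{proof}

\subsection{Two lemmas from function theory}
The first lemma limits the transient growth of the powers of an operator. Determinant arguments of this kind are classical, cf.\ \cite{Ne}.

\begin{lem}\label{lem:power}
Let $S=S_1+S_2$ be an operator on a Banach space, with spectral radius at most $1$. Assume that $\|S_1\|\le1$, $\|S_2\|\le A$ and $\operatorname{rank}S_2\le N$, where $A,N\ge1$. Then
$$
\|S^j\|\le(1+A)^{6N}4^j,\qquad j\ge0 .
$$
\end{lem}

\begin{proof}
For $|w|\le1/2$ write $1-wS=(1-wS_1)(1-F)$, where $F=w(1-wS_1)^{-1}S_2$ has norm at most $A$. Factor $S_2=UW$ through $\C^N$, and let $\mu_1,\dots,\mu_N$ be the eigenvalues of the matrix $wW(1-wS_1)^{-1}U$. The non-zero ones are eigenvalues of $F$. Therefore the determinant $\Delta(w)=\prod_i(1-\mu_i)$ is holomorphic, has no zeros, and satisfies $\Delta(0)=1$ and $|\Delta|\le(1+A)^N$. Harnack's inequality gives $|\Delta(w)|\ge(1+A)^{-2N}$ for $|w|=1/4$.

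By the Cayley--Hamilton theorem, $R(y)=y\prod_i(y-\mu_i)$ annihilates $F$. So $(1-F)^{-1}=R_1(F)/\Delta(w)$, where $R_1(y)=(R(1)-R(y))/(1-y)$. The moduli of the coefficients of $R$ sum to at most $(1+A)^N$, whence $\|R_1(F)\|\le(N+1)A^N(1+A)^N$. Thus
$$
\|(1-wS)^{-1}\|\le\tfrac43(N+1)(1+A)^{4N}\le(1+A)^{6N},\qquad|w|=1/4 ,
$$
and Cauchy's estimate finishes the proof.
\end{proof}

The second is a local form of Bernstein's inequality.

\begin{lem}\label{lem:Bern}
Let $\Phi$ be holomorphic near the disc $|z|\le\theta$ and bounded there by $e^M$, where $M\ge1$. If $|\Phi|\le1$ on the imaginary diameter, then $|\Phi'(0)|\le e^2M/\theta$.
\end{lem}

\begin{proof}
In either half-disc, the harmonic measure of the semicircle at $z$ is at most $2|z|/\theta$. So $|\Phi|\le e^2$ for $|z|=\theta/M$, and Cauchy's estimate applies.
\end{proof}

\section{$L^p$ spectra of Laplacians}\label{sec:spec}

The following theorem was obtained in \cite[Theorem 1]{HLM}.

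\begin{thm}[\cite{HLM}]\label{thm:HLM}
Let $1\le p<\infty$, $p\neq2$. Assume that some orbit satisfying {\rm(B)} has closed restriction to the nilradical of $\g$. Then every sub-Laplacian on $G$ is of holomorphic $L^p$-type, and in particular has non-real $L^p$ spectrum.
\end{thm}

The orbit in this theorem is itself closed, and it remains closed under the weaker hypothesis in \cite[Remark (d)]{HLM}. Our main result has no such restriction.

\begin{thm}\label{thm:main}
Let $G$ be an exponential solvable Lie group, and let $1\le p<\infty$, $p\neq2$. Then
\begin{itemize}
\item[(a)] $\sigma_p(L)=\sigma_2(L)$ for every sub-Laplacian $L$ on $G$ if and only if $L^1(G)$ is symmetric;
\item[(b)] $\sigma_p(L)\subset\R$ for every Laplacian $L$ on $G$ if and only if $L^1(G)$ is symmetric.
\end{itemize}
\end{thm}

By Theorem \ref{thm:Po}, the criterion is purely Lie algebraic. By \eqref{real}, a Laplacian with non-real $L^p$ spectrum also has non-real $L^s$ spectrum whenever $|1/s-1/2|\ge|1/p-1/2|$. So one operator serves all exponents outside any prescribed neighborhood of $2$. If $G$ is unimodular, its Laplacians are the Laplace--Beltrami operators of the right-invariant metrics, and the theorem is a statement about these Riemannian manifolds.

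\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency part]
If $L^1(G)$ is symmetric, its self-adjoint element $k$ has real spectrum. Then $\sigma_p(K)\subset\R$, and \eqref{real} applies.
\end{proof}

For the rest of this section $L^1(G)$ is not symmetric, and we keep the notation of Section \ref{ssec:ind}. We construct a family of Laplacians $L_\e$ and show that their $L^p$ spectra are non-real for small $\e$.

Define $\delta_\e T=T$, $\delta_\e Y_j=\e Y_j$, $\delta_\e Z=\e^2Z$, and let $\g_\e$ be the space $\g$ with the bracket $[X,X']_\e=\delta_\e^{-1}[\delta_\e X,\delta_\e X']$. Since $[\g,\g]\subset V\oplus\R Z$ and $[T,\g]\subset V$, this bracket is a polynomial in $\e$. At $\e=0$ we obtain a Lie algebra $\g_0$ in which $Z$ is central and
$$
[T,Y]_0=[T,Y],\qquad[Y,Y']_0=\ell([Y,Y'])Z,\qquad Y,Y'\in V .
$$
It is exponential, because $\ad T$ has no non-zero imaginary eigenvalues.

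For $0\le\e\le1$ we realize the corresponding group $G_\e$ on the manifold $\g$ by exponential coordinates, and denote its convolution by $*_\e$. The formula for the differential of $\exp$ shows that the right-invariant vector fields are jointly smooth in the point and in $\e$. The same then holds for their flows, and so for the group law. For $\e>0$, the map $X\mapsto\exp\delta_\e X$ is an isomorphism of $G_\e$ onto $G$.

Let $b\in(0,1)$ be a constant, to be fixed in Proposition \ref{pro:loc}, and let $c=b^2/(4C_0)$. We denote by $L_\e$ the Laplacian on $G_\e$ given by the basis
$$
X_0=cT-Z,\qquad X_j=bY_j\quad(1\le j\le r),\qquad X_{r+1}=Z,
$$
and by $k_\e$ the measure representing $(1+L_\e)^{-1}$. For $\e>0$ we may regard $L_\e$ as a Laplacian on $G$.

For $|\re z|<1/2$ define $q(z)$ by $1/q(z)=1/2-\re z$, and set
$$
\rho_\e^z(X)=e^{(z+2i/c)\chi(X)}\pi_\e(\exp\delta_\e X),\qquad X\in G_\e .
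$$
By \eqref{iso}, this is an isometric representation of $G_\e$ on $\X_{q(z)}$. It is unitary for imaginary $z$. The operators $\D_j=-i\,d\rho^0_\e(X_j)$ are
$$
\D_0=2+cD_T-\e^2D_Z,\qquad\D_j=b\e D_{Y_j}\quad(1\le j\le r),\qquad\D_{r+1}=\e^2D_Z ,
$$
and $\mathcal L:=d\rho^0_\e(L_\e)=\sum_j\D_j^2$.

We need three auxiliary results. The first is local. It provides an approximate eigenfunction in the ball $B=\{|x|<r_0\}$.

\begin{pro}\label{pro:loc}
One can fix $b$ so that, for all small $\e$, there are $\lambda_\e\in[2,3]$ and $u_\e\in C_c^\infty(B)$ with $\|u_\e\|=1$ and
\begin{itemize}
\item[(a)] $\|(\mathcal L-\lambda_\e)u_\e\|=O(\e^N)$ for every $N$;
\item[(b)] $\langle\D_0u_\e,u_\e\rangle\ge1/2$;
\item[(c)] $\|u_\e\|_{\X_q}\lesssim\e^{-2}$, uniformly for $|1/q-1/2|\le1/(4d)$.
\end{itemize}
\end{pro}

\begin{proof}
Since $\ell\notin A_x$ for $x\neq0$, there is $\eta\in(0,1/10]$, independent of $b$ and $\e$, such that
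\begin{equation}\label{eta}
\dist(\ell,A_x)^2\ge8\eta,\qquad r_0/2\le|x|\le r_0 .
\end{equation}
Throughout the proof, $\e$ is small in terms of $b$.

\emph{Step 1. A lower bound for the energy.}
For $m\in A_x$ put $\omega=c\e^{-2}m(T)$ and
$$
\xi(m)=\big(2+\omega-m(Z),\ b\e^{-1}m(Y_1),\dots,b\e^{-1}m(Y_r),\ m(Z)\big).
$$
Let $\mathbf e=(\mathbf e_0,\dots,\mathbf e_{r+1})=(1,0,\dots,0,1)$ and $\mathcal N=|\xi(m)-\mathbf e|^2$. Then $\omega=(\xi(m)-\mathbf e)\cdot\mathbf e$, so
$$
|\xi(m)|^2=2+2\omega+\mathcal N,\qquad\omega^2\le2\mathcal N .
$$
Moreover,
\begin{equation}\label{flat}
|m^\flat|^2\le\Big(\frac{2\e^4}{c^2}+\frac{\e^2}{b^2}\Big)\mathcal N\le\frac{2\e^2}{b^2}\,\mathcal N,\qquad|m-\ell|^2\le2\mathcal N .
\end{equation}

We claim that $|\omega|\le\mathcal N/4$ when $x\in B$. For $\mathcal N\ge32$ this follows from $\omega^2\le2\mathcal N$. For $\mathcal N<32$ we have $|m^\flat|\le r_1$ by \eqref{flat}, and Lemma \ref{lem:geo}(a) gives
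$$
|\omega|\le cC_0\e^{-2}|m_V|^2\le cC_0b^{-2}\mathcal N=\mathcal N/4 .
$$
Hence $|\xi(m)|^2\ge2+\mathcal N/2$.

By Lemma \ref{lem:Hardy}, the real part of the vector $(\D_ju(x)/u(x))_j$ equals $\xi(m)$ for some $m\in A_x$. With $W(x)=\min_{m\in A_x}|\xi(m)-\mathbf e|^2$, we obtain the pointwise inequalities
\begin{equation}\label{well}
\sum_j|\D_ju|^2\ge2|u|^2+\frac12\sum_j|(\D_j-\mathbf e_j)u|^2\ge\Big(2+\frac W2\Big)|u|^2\qquad\text{in }B .
\end{equation}
They hold trivially where $u=0$. Further, \eqref{eta}, \eqref{flat} and Lemma \ref{lem:geo}(a) give
\begin{equation}\label{shell}
W(x)\ge4\eta,\qquad|\widetilde T(x)|^2\le2C_0^2b^{-2}\e^2W(x),\qquad r_0/2\le|x|\le r_0 .
\end{equation}

\emph{Step 2. A trial function.}
Since $a_0-\ell\in\p^\perp$, there is $y\in\R^d$ such that the functionals $a'_x(X)=a_x(X)-y\cdot\widetilde X(x)$ satisfy $a'_0=\ell$. As $a'_x\in A_x$, Lemma \ref{lem:geo}(a) gives $a'_x(T)=O(|x|^2)$. Also $\widetilde T(x)=O(|x|)$.

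Fix a non-zero $\varphi\in C_c^\infty(B)$, and let $v$ be the function $\varphi(x/\e)e^{iy\cdot x/\e^2}$ normalized in $L^2(\nu)$. Conjugation by the exponential factor replaces $a_x$ by $a'_x$ in \eqref{DX}. Therefore
$$
\|D_Tv\|\lesssim1,\qquad\|(D_X-\e^{-2}\ell(X))v\|\lesssim\e^{-1},\quad X\in\mathcal B ,
$$
with constants independent of $b$. Thus $\|(\D_j-\mathbf e_j)v\|\lesssim b+\e$ for all $j$. We now fix $b$ so small that $\sum_j\|\D_jv\|^2\le2+\eta$ for all small $\e$.

Let $\lambda_\e$ be the lowest Dirichlet eigenvalue of the elliptic operator $\mathcal L$ in $B$, and let $w$ be a normalized eigenfunction. By what we have just shown and by \eqref{well},
$$
2\le\lambda_\e\le2+\eta,\qquad\int_BW|w|^2\,d\nu\le2\eta .
$$

\emph{Step 3. Decay near $\partial B$.}
We use the localization identity familiar from Agmon estimates \cite{Ag}. Let $\Xi_j$ be the vector field on $G/P$ generated by $\delta_\e X_j$. For a real smooth $\psi$, integration by parts in $B$ gives
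\begin{equation}\label{IMS}
\sum_j\|\D_j(\psi w)\|^2-\lambda_\e\|\psi w\|^2=\sum_j\|(\Xi_j\psi)w\|^2 .
\end{equation}
Choose smooth functions $0\le\psi_n\le1$, $n\ge0$, which vanish for $|x|\le r_0/2$, equal $1$ for $|x|\ge3r_0/4$, and satisfy $\psi_n=1$ on $\supp\psi_{n+1}$. On their supports in $B$, \eqref{shell} gives $|\Xi_j|^2\lesssim\e^2W$ and $W/2-\eta\ge W/4$. So \eqref{well} and \eqref{IMS} yield
$$
\int_BW\psi_{n+1}^2|w|^2\,d\nu\le C_n\e^2\int_BW\psi_n^2|w|^2\,d\nu .
$$
Iterating, and using \eqref{IMS} once more, we see that the $L^2$ norms of $w$ and $\D_jw$ on $\{3r_0/4\le|x|<r_0\}$ are $O(\e^N)$ for every $N$.

Take $\psi\in C_c^\infty(B)$ equal to $1$ for $|x|\le3r_0/4$, and set $u_\e=\psi w/\|\psi w\|$. Since $[\D_j^2,\psi]=2i(\Xi_j\psi)\D_j-\Xi_j^2\psi$, item (a) follows. Next, \eqref{well} gives
$$
\|(\D_0-1)u_\e\|^2\le2\big(\langle\mathcal Lu_\e,u_\e\rangle-2\big)\le2\eta+o(1)\le1/4 ,
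$$
which implies (b). Finally, $\|\D_ju_\e\|\lesssim1$, so $\|\nabla u_\e\|\lesssim\e^{-2}$ by \eqref{ell}. Item (c) follows from the inequalities of Sobolev and H\"older.
\end{proof}

The other two results are global. We regard the elements of $L^1(\g)$ as measures on each of the groups $G_\e$.

\begin{lem}\label{lem:limit}
Let $f\in L^1(\g)$, and let $\mu$ be a finite measure on $\g$. As $\e\to0$, we have in norm
$$
\mu*_\e f\to\mu*_0f,\qquad k_\e\to k_0,\qquad e^{ink_\e}\to e^{ink_0}\quad(n\text{ fixed}),
$$
where $e^{ink_\e}$ is formed with respect to $*_\e$.
\end{lem}

\begin{proof}
For $f\in C_c(\g)$ and compactly supported $\mu$, the first limit follows from the smoothness of the group law in $\e$. The general case follows by density.

Let $h^\e_t$ be the heat measures of $L_\e$. We have $L_\e\varphi\to L_0\varphi$ uniformly for $\varphi\in C_c^\infty(\g)$, and this space is a core for $L_0$ on $C_0(G_0)$. By the Trotter--Kato theorem, $h_t^\e\to h^0_t$ weakly. The densities of $h^\e_t$ are bounded in $L^1$ and solve parabolic equations whose coefficients converge in $C^\infty_{\mathrm{loc}}$. By interior regularity they converge locally uniformly for each $t>0$. Being probability densities, they converge in $L^1$ by Scheff\'e's lemma. Integration in $t$ gives $k_\e\to k_0$. The last limit follows term by term from the exponential series.
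\end{proof}

Let $\overline G$ be the quotient of $G_0$ by its central subgroup $\R Z$. Push-forward of measures identifies $L^1(\overline G)$ isometrically with $L^1(G_0)/\mathcal I$, where
$$
\mathcal I=\Big\{f\in L^1(\g):\int_\R f(X+sZ)\,ds=0\ \text{for a.e. }X\Big\}.
$$
We now show that the elements of $\mathcal I$ are represented, up to a small error, by operators of polynomially bounded rank.

Partition $\R^d$ into a grid of cubes of side $\e^3$. Let $\Pi_\e$ replace a function by its $\nu$-average on each cube contained in $[-1/\e,1/\e]^d$, and by $0$ on the remaining cubes. This is a tensor product of averaging operators in $x'$ and $x''$. So it is a contraction on every $\X_q$, and
\begin{equation}\label{rank}
\operatorname{rank}\Pi_\e\le2^d\e^{-4d}.
\end{equation}

\begin{pro}\label{pro:glob}
For each $f\in\mathcal I$,
$$
\lim_{\e\to0}\ \sup_{|z|\le1/4}\big\|(1-\Pi_\e)\rho_\e^z(f)\big\|_{\X_{q(z)}\to\X_{q(z)}}=0 .
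$$
\end{pro}

\begin{proof}
These operators form an analytic family in the strip $|\re z|\le1/3$, with norms on $\X_{q(z)}$ at most $2\|f\|_1$. Apply Stein's interpolation theorem \cite{St} in each half of the strip. It bounds the logarithm of the norm at $z$ by the Poisson integral of the logarithms of the boundary bounds. The harmonic measure of the segment $[-i,i]$ is bounded below for $|z|\le1/4$. So it suffices to prove convergence on $L^2(\nu)$, uniformly for $z=i\tau$, $|\tau|\le1$.

Let $\phi$ be a Schwartz function on $\R$ such that $\psi(t)=\int\phi(s)e^{ist}\,ds$ belongs to $C_c^\infty(\R\setminus\{0\})$, and view $\phi$ as a measure on $\R Z$. Such $\phi$ are dense among the integrable functions of mean zero. Hence the functions $\phi*_0f_1$, with $f_1\in C_c^\infty(\g)$, span a dense subspace of $\mathcal I$. By Lemma \ref{lem:limit}, we may therefore replace $\rho^{i\tau}_\e(f)$ by
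$$
\rho_\e^{i\tau}(\phi*_\e f_1)=\psi(\zeta)\rho_\e^{i\tau}(f_1),
$$
where $\zeta$ is the self-adjoint operator $\e^2D_Z$.

Let $\|u\|\le1$ and $v=\rho_\e^{i\tau}(f_1)u$. All estimates below are uniform in $u$ and $\tau$. The invariant derivatives of $f_1$ are bounded in $L^1$ uniformly in $\e$, so the smooth vector $v$ satisfies
\begin{equation}\label{smooth}
\|v\|+\|D_Tv\|+\e\sum_j\|D_{Y_j}v\|+\e^2\|D_Zv\|\lesssim1 .
\end{equation}
The vector $\psi(\zeta)v$ is also smooth and satisfies \eqref{smooth}, with a constant depending on $\psi$. Indeed,
$$
D_X\psi(\zeta)v=\int\phi(s)e^{is\zeta}D_{X(s)}v\,ds,\qquad X(s)=e^{-s\e^2\ad Z}X ,
$$
and $|X(s)-X|\lesssim\e^2(1+|s|)^{\dim\g}$ because $\ad Z$ is nilpotent.

Let $Q$ be the compact set given by Lemma \ref{lem:geo}(b) for $J=\supp\psi$. On the cubes meeting $Q$ we use Poincar\'e's inequality together with \eqref{ell} and \eqref{smooth}. On the other cubes we use that $1-\Pi_\e$ is an $L^2$ contraction. This gives
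$$
\|(1-\Pi_\e)\psi(\zeta)v\|\le O(\e^3\e^{-2})+\|\mathbf 1_{Q^c}\psi(\zeta)v\| .
$$

It remains to estimate the last term. Given $0<\delta<1$, use a smooth partition of unity to write $\psi$ as a sum of $O(1/\delta)$ functions $\psi_n$. Each $\psi_n$ is supported within distance $\delta$ of a point $t_n\in J$, and $\sum_n|\psi_n|^2\le|\psi|^2$. Apply \eqref{Hardy} with $m_0=t_n\ell$ to $v_n=\psi_n(\zeta)v$. By Lemma \ref{lem:geo}(b) and \eqref{smooth},
$$
\|\mathbf 1_{Q^c}v_n\|\lesssim\e^2\|D_Tv_n\|+\e^2\sum_j\|D_{Y_j}v_n\|+\|(\zeta-t_n)v_n\|
\le C_\delta\e+\delta\|v_n\| ,
$$
with the implicit constant independent of $\delta$. By the spectral theorem, $\sum_n\|v_n\|^2\lesssim1$. So the Cauchy--Schwarz inequality gives
$$
\|\mathbf 1_{Q^c}\psi(\zeta)v\|\lesssim C'_\delta\e+\delta^{1/2}.
$$
Let $\e\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity part]
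We show that $\sigma_p(L_\e)\not\subset\R$ for all sufficiently small $\e$. Suppose instead that these spectra are real along a sequence $\e\to0$, and consider only such $\e$. Put
$$
\theta=\min\Big(\Big|\frac1p-\frac12\Big|,\frac1{4d}\Big),\qquad\gamma=\frac{c\theta}{200}.
$$

The Lie algebra of $\overline G$ has abelian derived algebra, so $L^1(\overline G)$ is symmetric by Lemma \ref{lem:T}. The image $\bar k$ of $k_0$ in $L^1(\overline G)$ therefore has real spectrum, and $\|e^{in\bar k}\|^{1/n}\to1$. Fix a positive integer $n$ with
$$
\|e^{in\bar k}\|+3\le\tfrac14e^{\gamma n}.
$$
Let $t$ be the least integer multiple of $n$ exceeding $\e^{-4d-1}$. With $u=u_\e$ from Proposition \ref{pro:loc}, define
$$
\Phi(z)=\big\langle\rho_\e^z(e^{itk_\e})u,u\big\rangle .
$$
This function is holomorphic for $|\re z|<1/2$, and $|\Phi|\le1$ on the imaginary axis. We will prove the following two estimates as $\e\to0$.
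\begin{itemize}
\item[(I)] $|\Phi'(0)|\le\big(e^2\gamma/\theta+o(1)\big)t$.
\item[(II)] $|\Phi'(0)|\ge\big(c/16-o(1)\big)t$.
\end{itemize}
They contradict each other, since $e^2/200<1/16$.

To prove (I), choose $f\in\mathcal I$ with $\|e^{ink_0}-f\|\le\|e^{in\bar k}\|+1$. For $|z|\le\theta$, consider $S=\rho_\e^z(e^{ink_\e})$ on $\X_{q(z)}$. By Lemma \ref{lem:limit} and Proposition \ref{pro:glob}, for small $\e$ and all such $z$,
$$
\|S-\Pi_\e\rho_\e^z(f)\|\le\|e^{ink_\e}-f\|+\|(1-\Pi_\e)\rho_\e^z(f)\|\le\tfrac14e^{\gamma n}.
$$
Since $\sigma_p(L_\e)$ is real, convolution with $e^{ink_\e}$ has spectral radius $1$ on $L^p$. By \eqref{conv} and Proposition \ref{pro:trans}, the spectral radius of $S$ is at most $1$. Apply Lemma \ref{lem:power} to $4e^{-\gamma n}S$, with $A=1+\|f\|_1$. In view of \eqref{rank}, we get
$$
\|S^j\|\le\exp\big(C\e^{-4d}+\gamma nj\big),\qquad j\ge0 ,
$$
with $C$ independent of $\e$ and $z$. Take $j=t/n$ and use Proposition \ref{pro:loc}(c) for $q(z)$ and its conjugate exponent. This gives
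$$
\log|\Phi(z)|\le C'\e^{-4d}+\gamma t=(\gamma+o(1))t,\qquad|z|\le\theta .
$$
Now (I) follows from Lemma \ref{lem:Bern}.

To prove (II), we differentiate along the imaginary axis. Passing from $\rho_\e^0$ to $\rho_\e^{i\tau}$ replaces $\D_0$ by $\D_0+c\tau$ and leaves the other $\D_j$ unchanged. Hence
$$
\mathcal K(\tau):=\rho_\e^{i\tau}(k_\e)=\big(1+\mathcal L+2c\tau\D_0+c^2\tau^2\big)^{-1}.
$$
Write $\mathcal K=\mathcal K(0)$. From $\|\D_0v\|^2\le\langle\mathcal Lv,v\rangle$ we get $\|\D_0\mathcal K\|\le1$. So $\mathcal K(\tau)$ is differentiable in norm at $0$, with derivative $\mathcal K'=-2c\,\mathcal K\D_0\mathcal K$ of norm at most $2c$. Since $\Phi(i\tau)=\langle e^{it\mathcal K(\tau)}u,u\rangle$, Duhamel's formula gives
\begin{equation}\label{Duh}
\Phi'(0)=\int_0^t\big\langle\mathcal K'e^{is\mathcal K}u,\,e^{-i(t-s)\mathcal K}u\big\rangle\,ds .
\end{equation}

Let $\kappa=(1+\lambda_\e)^{-1}\ge1/4$ and $\Gamma=\|(\mathcal L-\lambda_\e)u\|$. Then $\mathcal Ku=\kappa u-\kappa\mathcal K(\mathcal L-\lambda_\e)u$. It follows that $\|e^{is\mathcal K}u-e^{is\kappa}u\|\le|s|\Gamma$, and that
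$$
\langle\mathcal K'u,u\rangle=-2c\langle\D_0\mathcal Ku,\mathcal Ku\rangle=-2c\kappa^2\langle\D_0u,u\rangle+O(\Gamma).
$$
Inserting this in \eqref{Duh} and using Proposition \ref{pro:loc}(b), we obtain
$$
|\Phi'(0)|\ge ct/16-O(t^2\Gamma).
$$
By Proposition \ref{pro:loc}(a), $t\Gamma\to0$. This proves (II), and with it the necessity in both (a) and (b).
\end{proof}

\section{The algebra generated by the heat semigroup}\label{sec:alg}

Let $\mathcal A_p(L)$ be the set of continuous functions $F$ on $[0,\infty)$ for which $F(L)$ lies in the closed linear span of $\{e^{-tL}:t>0\}$, in the operator norm of $L^p(G)$. For $p=1$ this is the algebra of \cite{Hu}. Under the hypothesis of Theorem \ref{thm:HLM}, its elements are holomorphic in a fixed disc. We can now say exactly on which groups this phenomenon occurs.

\begin{thm}\label{thm:hol}
Let $1\le p<\infty$, $p\neq2$. The algebra $L^1(G)$ is non-symmetric if and only if there are a Laplacian $L$ on $G$ and an open disc $U$, centered on $(0,\infty)$, such that every $F\in\mathcal A_p(L)$ extends holomorphically to $U$.
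\end{thm}

The link with Theorem \ref{thm:main} is the following lemma.

\begin{lem}\label{lem:hull}
Let $L$ be a sub-Laplacian, and suppose that $\sigma_q(L)\not\subset\R$ for some $q$ strictly between $p$ and $2$. Then the polynomial hull $\Sigma$ of $\sigma_p(K)$ has an interior point in $(0,1)$.
\end{lem}

\begin{proof}
The set $\Sigma$ contains $[0,1]$, is invariant under complex conjugation, and has connected complement. It lies in the disc $|w-1/2|\le1/2$, so it is enough to find a real interior point.

Let $w_0\in\sigma_q(K)\subset\Sigma$ be non-real, and write $1/q=(1-\vartheta)/2+\vartheta/p$. Applying \eqref{conv} to exponentials of polynomials, we get
$$
h(w_0)\le(1-\vartheta)\max_{[0,1]}h+\vartheta\max_\Sigma h
$$
whenever $h$ is the real part of a polynomial. By the Hahn--Banach theorem there are probability measures $\mu_0$ on $[0,1]$ and $\mu_1$ on $\Sigma$ such that $\mu=(1-\vartheta)\mu_0+\vartheta\mu_1$ satisfies
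\begin{equation}\label{rep}
h(w_0)=\int h\,d\mu .
\end{equation}
By Runge's theorem, \eqref{rep} holds for real parts of all functions holomorphic near $\Sigma$.

Suppose that every real $a$ is a limit of points $w\notin\Sigma$. Using \eqref{rep} with $h=\log|\cdot-w|$ and letting $w\to a$, we see that $\mu(\{a\})=0$. So we may fix $a\in(0,1)$ with $\mu_0([0,a))=\mu_0((a,1])=1/2$.

Take $w\notin\Sigma$ close to $a$, and join $w$ to $\bar w$ by a simple polygonal arc outside $\Sigma$. The arc avoids $\re w\in[0,1]$. Let $w'$ be its last point on the segment $[w,\re w]$, and $w''$ its first subsequent point on $[\re w,\bar w]$. The subarc $\Lambda$ between $w'$ and $w''$, together with the segment $[w',w'']$, is a Jordan curve. Orient it positively, and let $O$ be its interior. The curve meets $[0,1]$ only at $\re w$, where it crosses transversally. Hence $O$ contains one of the intervals $[0,\re w)$, $(\re w,1]$ and is disjoint from the other. Therefore, as $w\to a$,
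\begin{equation}\label{half}
\min\big(\mu(O),1-\mu(O)\big)\ge(1-\vartheta)/2-o(1).
\end{equation}

On the other hand, apply \eqref{rep} to
$$
h(y)=\re\frac1{2\pi i}\int_\Lambda\frac{d\xi}{\xi-y}.
$$
Off the curve, $2\pi|h(y)-\mathbf 1_O(y)|$ is the angle under which $[w',w'']$ is seen from $y$. So $|h|\le3/2$ on $\Sigma$, and $h-\mathbf 1_O\to0$ uniformly on $\Sigma$ outside any neighborhood of $a$. Since $\mu(\{a\})=0$, we conclude that $\mu(O)-\mathbf 1_O(w_0)\to0$. This contradicts \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
If $L^1(G)$ is symmetric, then $\sigma_p(K)=[0,1]$. By Runge's theorem, each resolvent $(L-\lambda)^{-1}$ with $\lambda\notin\R$ is a norm limit of polynomials in $K$ without constant term. So $(\cdot-\lambda)^{-1}\in\mathcal A_p(L)$, and no disc $U$ exists.

Now let $L^1(G)$ be non-symmetric. Apply Theorem \ref{thm:main} with an exponent strictly between $p$ and $2$. By Lemma \ref{lem:hull}, we get a Laplacian $L$ and a disc $U$ centered on $(0,\infty)$ such that $(1+\lambda)^{-1}$ is interior to $\Sigma$ for $\lambda\in U$.

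For $s>0$ we have $(1+sL)^{-1}=K(s+(1-s)K)^{-1}$. The function of $K$ appearing here is holomorphic near the disc $|w-1/2|\le1/2$, so this operator is a norm limit of polynomials in $K$. Further, $(1+tL/n)^{-n}$ is an average of the operators $e^{-sL}$ against a gamma distribution concentrating at $s=t$. Since $s\mapsto h_s$ is norm continuous on $(0,\infty)$, these averages converge to $e^{-tL}$ in norm.

Thus for $F\in\mathcal A_p(L)$ there are polynomials $R_n$ with $R_n(K)\to F(L)$ in the operator norm of $L^p$, and hence also in that of $L^2$. The $R_n$ converge uniformly on $\sigma_p(K)$, and so on $\Sigma$. The function $\lim_nR_n((1+\lambda)^{-1})$ is holomorphic in $U$ and equals $F$ on $[0,\infty)$.
\end{proof}

\section{Iwasawa groups}\label{sec:AN}

Let $AN$ be the Iwasawa group of a Riemannian symmetric space of non-compact type. By the multiplier theorem of \cite{CGHM}, its distinguished Laplacian has $L^p$ spectrum $[0,\infty)$ for $1<p<\infty$. Other Laplacians on the same group need not share this property.

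\begin{cor}\label{cor:AN}
Let $1\le p<\infty$, $p\neq2$. All Laplacians on $AN$ have real $L^p$ spectrum if and only if the symmetric space is a product of spaces of rank one.
\end{cor}

\begin{proof}
By Theorems \ref{thm:Po} and \ref{thm:main}, it suffices to examine (B). In a product of rank one factors, the space $\uu$ from Lemma \ref{lem:T} is a sum of nilradicals of some of the factors. It is thus a subalgebra, and (B) fails for every $\ell$.

Otherwise there are distinct simple roots $\alpha,\beta$ whose root spaces satisfy $[\mathfrak n_\alpha,\mathfrak n_\beta]\neq0$. Choose $T\in\mathfrak a$ with $\alpha(T)=-\beta(T)=1$. Let $\ell$ be non-zero on $[\mathfrak n_\alpha,\mathfrak n_\beta]$ and vanish on all root spaces except $\mathfrak n_{\alpha+\beta}$. Then $T\in\g(\ell)$, so $\mathfrak m(\ell)^\infty$ contains $\mathfrak n_\alpha$, $\mathfrak n_\beta$ and their bracket. Hence (B) holds.
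\end{proof}

We end with the smallest instance, which also shows why the perturbation of isolated eigenvalues is not available in general.

\begin{ex*}\rm
The Iwasawa algebra of $SL(3,\R)$ has a basis $S,T,X,Y,Z$ with non-zero brackets
$$
[X,Y]=Z,\quad[T,X]=[S,X]=X,\quad-[T,Y]=[S,Y]=Y,\quad[S,Z]=2Z .
$$
Condition (B) holds exactly on the set $\{m(Z)\neq0\}$. The orbits there are the connected components of the level sets of $m(T)+m(X)m(Y)/m(Z)$. The closure of each of them contains all characters of $\g$. So none is closed, and the associated irreducible representations $\pi$ weakly contain all unitary characters of $G$. For every sub-Laplacian $L$, the spectrum of $d\pi(L)$ is therefore $[0,\infty)$, with no isolated points.

In Lemma \ref{lem:data} we may take $\ell=Z^*$, $\chi=T^*$ and $\h=\p=\operatorname{span}\{T,Y,Z\}$. After conjugation by an element of $\exp\R S$, the Laplacians of Section \ref{sec:spec} become
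$$
-(cT-Z)^2-Z^2-b^2\big(X^2+Y^2+\e^2S^2\big).
$$
For each $p\neq2$ they have non-real $L^p$ spectrum as soon as $\e$ is small enough.
\end{ex*}

\end{document}
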